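\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\hn{\hat{n}}
\def\dd{\mathrm{d}}

\begin{document}

\title{Electron speeds in a thermostatted system:\\
an elementary proof of the diffusion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles driven by a weak electric field $E$, held at fixed
total energy by a Gaussian thermostat, and scattered at random times. Bonetto,
Chernov, Korepanov and Lebowitz proved, using rough paths, that in the van Hove
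limit the speeds of the particles converge to a diffusion on a sphere. We give
a short proof of their theorem.

The expectation of any polynomial in the squared speeds satisfies an exact
equation of telegraph type. This one identity gives both tightness and the
limits of all moments, with an error of order $|E|$. The argument uses no
change of frame, invariance principle, perturbed test function or martingale
problem.
\end{abstract}

\section{Introduction}

When a weak force acts on a rapidly relaxing system, the quantities conserved
by the relaxation become slow variables. If the force has no effect on them on
average, one expects them to diffuse. Proving this usually takes far more work
than computing the diffusion coefficients. In this note we discuss a system
for which the computation is almost the whole proof.

The system is a thermostatted version of the Drude model of conduction.
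An electric field accelerates $N$ particles, collisions randomize their
directions, and a friction common to all particles removes the energy supplied
by the field. The slow variables are the speeds. Their diffusive behavior was
predicted in~\cite{BCKL13} and proved, for collisions occurring at a constant
rate, by Bonetto, Chernov, Korepanov and Lebowitz~\cite{BCKL19}. That proof
passes to a randomly rotating frame, establishes an invariance principle for
the resulting noise and its iterated integrals following Kelly and
Melbourne~\cite{KM16}, and applies the continuity theorem of rough path theory.
For the different limit $N\to\infty$, see~\cite{BCELM} and, for deterministic
scatterers,~\cite{Cas26}.

Here we work directly with the velocities, and use two features of the model:
\begin{itemize}
  \item the rate at which the field changes a function of the speeds is an
    eigenfunction of the collision operator. This gives an exact second order
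    equation in time for expectations;
  \item in terms of the squared speeds, the limiting generator does not raise
    the degree of a polynomial. This reduces the identification of the limit
    to a finite system of linear ordinary differential equations.
\end{itemize}

\begin{rmk}
  Both devices have a history. The first is the mechanism behind the telegraph
  equation of Goldstein and Kac~\cite{Gol51,Kac74} and the differentiation
  formula of Shapiro and Loginov~\cite{SL78}. The second is the moment formula
  for Wright--Fisher diffusions and other polynomial
  processes~\cite{Eth76,CKT12}. The contribution of this note is to combine them
  so that tightness and convergence come from the same identity.
\end{rmk}

Section~\ref{sec:model} describes the model and states the theorem.
Section~\ref{sec:proof} proves convergence. Section~\ref{sec:exist} checks that
the limiting equation, whose drift is singular, has a solution. In
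Section~\ref{sec:compare} we compare the proof with that of~\cite{BCKL19} and
with the classical theory of diffusion approximation. Appendix~\ref{sec:rot}
shows that the argument also covers the auxiliary process of~\cite{BCKL19}.

\section{Model and Results}
\label{sec:model}

Fix $N\ge1$, $d\ge2$, $\lambda>0$ and a unit vector $\hn\in\bR^d$, and let
$E=\eps\hn$ with $\eps>0$. Between collisions, the velocities
$p_1,\dots,p_N\in\bR^d$ obey
\begin{equation}\label{eq:motion}
  \dot p_k=E-\frac{\sum_l E\cdot p_l}{U}\,p_k,
  \qquad U=\sum_l|p_l|^2>0 .
\end{equation}
Each particle has its own Poisson clock of rate $\lambda$. When it rings, $p_k$
is replaced by $|p_k|\omega$, with $\omega$ uniform on the unit sphere
$S^{d-1}$. All clocks and directions are independent. The energy $U$ is
conserved. The positions of the particles do not enter the dynamics of the
velocities, and we omit them.

Fix the initial velocities, and let $v^\eps_k(t)=|p_k(\eps^{-2}t)|$. The
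following is the main theorem of~\cite{BCKL19}, numbered 2.2 there.

\begin{thm}\label{thm:main}
  Let $\delta=2/(\lambda d)$ and let $W_1,\dots,W_N$ be independent standard
  Brownian motions. The It\^o equation
  \begin{equation}\label{eq:SDE}
    \dd v_k=\delta^{1/2}\Bigl[\dd W_k-v_k\frac{\sum_l v_l\,\dd W_l}{U}\Bigr]
    +\delta\Bigl[\frac{d-1}{2v_k}-\frac{(Nd-1)v_k}{2U}\Bigr]\dd t,
    \qquad v_k(0)=|p_k(0)|,
  \end{equation}
  has a solution $v^0$, unique in law, and $v^\eps$ converges weakly to $v^0$
  in $C^0([0,\infty),\bR^N)$ as $\eps\to0$.
\end{thm}

\begin{rmk}
  Path space carries the topology of locally uniform convergence. A solution
  of~\eqref{eq:SDE} is a continuous adapted process in $[0,\infty)^N$, on some
  filtered probability space carrying $W$, for which $\int_0^t\dd s/v_k<\infty$
  and the integrated equation holds. Some initial speeds may be zero. If none
  is, $v^0$ is the usual strong solution; see Remark~\ref{rmk:zero}.
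\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Strategy}

We prove convergence of the squared speeds, and take square roots at the end.
Apart from basic It\^o calculus, needed only for the limiting process, we use
one standard result, Kolmogorov's criterion~\cite[Chapter~XIII, \S1]{RY99}:
\begin{quote}
  Let $x^\eps$, $\eps\ge0$, be continuous processes in $\bR^N$ with a common
  deterministic starting point. Suppose that
  $\bE|x^\eps(t)-x^\eps(s)|^4\le C|t-s|^2$ for all $\eps>0$ and $s,t\ge0$, and
  that the finite-dimensional distributions of $x^\eps$ converge to those of
  $x^0$. Then $x^\eps\to x^0$ weakly in $C^0([0,\infty),\bR^N)$.
\end{quote}
Both hypotheses will follow from identity~\eqref{eq:tel} below.

From now on $U=1$. This is no restriction: replacing $p$ and $\eps$ by
$p/\sqrt U$ and $\eps/\sqrt U$ normalizes~\eqref{eq:motion} and turns
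$v^\eps(t)$ into $v^\eps(Ut)/\sqrt U$, and by Brownian scaling the same
transformation normalizes~\eqref{eq:SDE}.

\subsection{The field and the collisions}

The process $p(\eps^{-2}t)$ is Markov on the unit sphere $S\subset\bR^{Nd}$.
Let $T_t$ be its transition operator, so that $T_tg(p)$ is the expectation of
$g$ at time $t$ when starting from $p$. Define functions on $S$ by
\[
  x_k=|p_k|^2,\qquad j_k=\hn\cdot p_k,\qquad J=\sum_kj_k,\qquad y_k=j_k-x_kJ,
\]
and write $x^\eps_k=(v^\eps_k)^2$. Let $\Pi_k$ be the average over the direction
of $p_k$, and set
\[
  \cA=\lambda\sum_k(\Pi_k-I),\qquad
  \cB=\sum_k(\hn-Jp_k)\cdot\nabla_{p_k}.
\]
Counting the collisions in a short time interval gives the master equation
$\partial_tT_tg=T_t(\eps^{-2}\cA+\eps^{-1}\cB)g$ for every polynomial $g$ in
$p$. In particular, by variation of constants,
\begin{equation}\label{eq:relax}
  \cA g=-\mu g\quad\Longrightarrow\quad
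  T_tg=e^{-\mu t/\eps^2}g
  +\frac1\eps\int_0^te^{-\mu(t-s)/\eps^2}\,T_s\cB g\,\dd s .
\end{equation}

We regard polynomials in $x=(x_1,\dots,x_N)$ also as functions on $S$. With
$\partial_k=\partial/\partial x_k$, the limiting generator will be
\[
  \cL=2\delta\sum_{k,l}(\delta_{kl}x_k-x_kx_l)\,\partial_k\partial_l
  +\frac2\lambda\sum_k(1-Nx_k)\,\partial_k .
\]

\begin{lemma}\label{lm:alg}
  Let $f$ be a polynomial in $x$. Then $\cA f=0$, $\cA\cB f=-\lambda\cB f$, and
  \[
    \cB^2f=\lambda\cL f+g_1+g_2,
  \]
  where $g_1,g_2$ are polynomials in $p$ with $\cA g_1=-\lambda g_1$ and
  $\cA g_2=-2\lambda g_2$.
\end{lemma}

\begin{proof}
  We have $\Pi_kj_k=0$ and $\Pi_kj_k^2=x_k/d$. Therefore
  \[
    \cA j_k=-\lambda j_k,\qquad
    \cA(j_k^2-x_k/d)=-\lambda(j_k^2-x_k/d),\qquad
    \cA(j_kj_l)=-2\lambda j_kj_l\quad(k\ne l).
  \]
  Also, $\cA$ annihilates functions of $x$ and commutes with multiplication by
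  them.

  From $\cB x_k=2y_k$ and $\cB j_k=1-Jj_k$ we get $\cB y_k=1-Nx_k-3Jy_k$. Hence
  \begin{equation}\label{eq:B}
    \cB f=2\sum_ky_k\,\partial_kf,\qquad
    \cB^2f=4\sum_{k,l}y_ky_l\,\partial_k\partial_lf
    +2\sum_k(1-Nx_k-3Jy_k)\,\partial_kf .
  \end{equation}
  The first expression is a linear form in the $j_k$ with coefficients
  depending on $x$, so $\cA\cB f=-\lambda\cB f$. In the second, replace every
  product $j_kj_l$ by $\delta_{kl}x_k/d$. Since $\sum_kx_k=1$, this turns
  $y_ky_l$ into $(\delta_{kl}x_k-x_kx_l)/d$ and $Jy_k$ into $0$, so it turns
  $\cB^2f$ into $\lambda\cL f$. The difference is a combination of the functions
  $j_kj_l-\delta_{kl}x_k/d$ with coefficients polynomial in $x$. Let $g_1$
  collect the terms with $k=l$, and $g_2$ those with $k\neq l$.
\end{proof}

\subsection{The telegraph identity}

Let $f$ be a polynomial in $x$. Apply~\eqref{eq:relax} to $f$ with $\mu=0$ and
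to $\cB f$ with $\mu=\lambda$, and substitute the second formula into the first.
With $K(t)=1-e^{-\lambda t/\eps^2}$, the result is
\begin{equation}\label{eq:tel}
  T_tf=f+\frac\eps\lambda\,K(t)\,\cB f
  +\frac1\lambda\int_0^tK(t-s)\,T_s\cB^2f\,\dd s .
\end{equation}
This is the integrated form of
$(\eps^2\partial_t^2+\lambda\partial_t)T_tf=T_t\cB^2f$. Since $0\le K\le1$,
none of its coefficients is large.

\begin{prop}\label{prop:tight}
  There is $C=C(N,\lambda)$ such that
  $\bE\bigl(x_k^\eps(s+t)-x_k^\eps(s)\bigr)^4\le Ct^2$ for all $k$, all
  $\eps>0$ and all $s,t\ge0$.
\end{prop}

\begin{proof}
  By the Markov property, it suffices to treat $s=0$ and an arbitrary starting
  point $p\in S$. Let $a=x_k(p)$ and $m_r(t)=\bE(x_k^\eps(t)-a)^r$. Take
  $f=(x_k-a)^r$ with $r=2$ or $4$. By~\eqref{eq:B}, both $f$ and $\cB f$ vanish
  at $p$, and $|\cB^2f|\le C(x_k-a)^{r-2}$ on $S$, with $C$ depending only
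  on~$N$. So~\eqref{eq:tel} gives
  \[
    m_r(t)\le\frac C\lambda\int_0^tm_{r-2}(s)\,\dd s .
  \]
  Start from $m_0=1$ and apply this twice.
\end{proof}

The operator $\cL$ preserves the finite-dimensional space of polynomials in $x$
of degree at most $m$. Thus $e^{t\cL}f$ is a polynomial, defined by a matrix
exponential. Explicitly, if $F$ is the column vector of monomials of degree at
most $m$, then $\cL F=MF$ for a constant matrix $M$, and $e^{t\cL}F=e^{tM}F$.

\begin{prop}\label{prop:mom}
  For every polynomial $f$ in $x$, we have $T_tf=e^{t\cL}f+O(\eps)$ as
  $\eps\to0$, uniformly on $S$ and for $t$ in bounded intervals.
\end{prop}

\begin{proof}
  Let $g_1,g_2$ be as in Lemma~\ref{lm:alg}. By~\eqref{eq:relax},
  $|T_sg_i|\le C(e^{-\lambda s/\eps^2}+\eps)$. So replacing $\cB^2f$ by
  $\lambda\cL f$ in~\eqref{eq:tel} costs $O(\eps)$. Replacing $K$ by $1$ in the
  integral costs $O(\eps^2)$. Hence
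  \[
    T_tf=f+\int_0^tT_s\cL f\,\dd s+O(\eps).
  \]
  Applied to the components of $F$, this shows that $D(t)=T_tF-e^{tM}F$ satisfies
  $D(t)=M\int_0^tD(s)\,\dd s+O(\eps)$. Gr\"onwall's inequality gives
  $D(t)=O(\eps)$.
\end{proof}

\subsection{Completion of the proof}
\label{sec:finish}

Let $v=v^0$ be any solution of~\eqref{eq:SDE}, with filtration $(\cF_t)$. One is
constructed in Section~\ref{sec:exist}. Put $x^0_k=v_k^2$ and $R=|v|^2$. By
It\^o's formula,
\begin{equation}\label{eq:R}
  \dd R=(1-R)\bigl[2\delta^{1/2}\,v\cdot\dd W+\delta(Nd-R)\,\dd t\bigr].
\end{equation}
So $1-R$ solves a homogeneous linear equation and starts at $0$, which forces
$R\equiv1$. It\^o's formula now gives
\begin{equation}\label{eq:WF}
  \dd x^0_k=2\delta^{1/2}v_k\,(\dd W_k-v_k\,v\cdot\dd W)
  +\frac2\lambda(1-Nx^0_k)\,\dd t ,
\end{equation}
and $\dd\langle x^0_k,x^0_l\rangle=4\delta(\delta_{kl}x^0_k-x^0_kx^0_l)\,\dd t$.
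These are the coefficients of $\cL$. As $x^0$ is bounded, $e^{-tM}F(x^0(t))$ is
a martingale. That is, for every polynomial $f$,
\begin{equation}\label{eq:limmom}
  \bE\bigl[f(x^0(s+t))\mid\cF_s\bigr]=(e^{t\cL}f)(x^0(s)).
\end{equation}

We claim that for $0=t_0<t_1<\dots<t_n$ and polynomials $f_0,\dots,f_n$,
\begin{equation}\label{eq:fdd}
  \bE\prod_{i=0}^nf_i(x^\eps(t_i))=\bE\prod_{i=0}^nf_i(x^0(t_i))+O(\eps).
\end{equation}
For $n=0$ the two expectations are equal. For $n\ge1$, let
$h=e^{(t_n-t_{n-1})\cL}f_n$ and condition on the past at time $t_{n-1}$. On each
side this replaces the last factor by the value of $h$ at time $t_{n-1}$. The
replacement is exact on the right, by~\eqref{eq:limmom}. It has error $O(\eps)$
on the left, by Proposition~\ref{prop:mom} and the Markov property of $p$.
Since $f_{n-1}h$ is a polynomial, \eqref{eq:fdd} follows by induction.

All the processes $x^\eps$, $\eps\ge0$, take values in $[0,1]^N$. By the
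Weierstrass theorem, \eqref{eq:fdd} therefore gives convergence of
finite-dimensional distributions. With Proposition~\ref{prop:tight},
Kolmogorov's criterion shows that $x^\eps\to x^0$ weakly. Taking square roots of
the coordinates is a continuous map on $C^0([0,\infty),[0,1]^N)$, so
$v^\eps\to v^0$ weakly. The solution $v^0$ was arbitrary, so all solutions have
the same law. \qed

\section{Existence of the limiting process}
\label{sec:exist}

As observed in~\cite{BCKL19}, a solution of~\eqref{eq:SDE} can be obtained from
Brownian motion on $S$. We verify this, allowing zero initial speeds, by the
regularization customary for Bessel processes. For the link between spherical
Brownian motion and Wright--Fisher diffusions such as~\eqref{eq:WF},
see~\cite{MI15,MMU18}.

Let $Z=(Z_1,\dots,Z_N)$ be a standard Brownian motion in $(\bR^d)^N$, and let
$u=(u_1,\dots,u_N)$ solve the equation with smooth coefficients
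\begin{equation}\label{eq:sphere}
  \dd u=\delta^{1/2}(I-uu^*)\,\dd Z-\frac\delta2(Nd-1)\,u\,\dd t,
  \qquad u(0)=p(0).
\end{equation}
Then $R=|u|^2$ satisfies~\eqref{eq:R} with $u\cdot\dd Z$ in place of
$v\cdot\dd W$. So $u$ stays on $S$ and is defined for all time.

\begin{prop}
  The process $v_k=|u_k|$, $1\le k\le N$, solves~\eqref{eq:SDE}.
\end{prop}

\begin{proof}
  Let $e_k=u_k/v_k$ if $v_k>0$, and $e_k=\hn$ otherwise. By L\'evy's
  characterization, the processes $W_k=\int e_k\cdot\dd Z_k$ are independent
  standard Brownian motions. Since $u_k\cdot\dd Z_k=v_k\,\dd W_k$, It\^o's formula
  shows that $x_k^0=v_k^2$ satisfies~\eqref{eq:WF}.

  Write $\dd Y_k=\delta^{1/2}(\dd W_k-v_k\,v\cdot\dd W)$, so that
  $\dd\langle Y_k\rangle=\delta(1-v_k^2)\,\dd t$. For $0<\eta\le1$, let
  $\rho=(v_k^2+\eta)^{1/2}$. From~\eqref{eq:WF},
  \begin{equation}\label{eq:rho}
    \dd\rho=\frac{v_k}\rho\,\dd Y_k+\frac\delta2\Bigl[\frac{d-1}\rho
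    +\frac\eta{\rho^3}-\frac{v_k^2}\rho\Bigl(Nd-\frac{v_k^2}{\rho^2}\Bigr)
    \Bigr]\dd t .
  \end{equation}
  The last term in the bracket is at most $Nd$ in absolute value, and
  $\rho\le\sqrt2$. Since $d\ge2$, taking expectations bounds
  $\bE\int_0^t\dd s/\rho$ uniformly in $\eta$. By monotone convergence,
  $\bE\int_0^t\dd s/v_k<\infty$. In particular, almost surely $v_k>0$ at almost
  every time.

  Now let $\eta\to0$. Where $v_k>0$, we have $v_k/\rho\to1$, and the bracket tends
  to $(d-1)/v_k-(Nd-1)v_k$. Moreover $v_k/\rho\le1$, and the bracket is dominated
  by $d/v_k+Nd$. By dominated convergence and the It\^o isometry,
  \eqref{eq:rho} becomes~\eqref{eq:SDE}.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{rmk}\label{rmk:zero}
  A speed which starts positive never vanishes. Indeed, up to the first time
  $\tau$ at which $v_k=\eta$, where $0<\eta<v_k(0)$,
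  \[
    \dd\log v_k=\frac{\dd Y_k}{v_k}
    +\frac\delta2\Bigl[\frac{d-2}{v_k^2}-(Nd-2)\Bigr]\dd t .
  \]
  As $v_k\le1$, this gives
  $|\log\eta|\,\bP(\tau\le t)\le|\log v_k(0)|+\delta Ndt/2$, and we let
  $\eta\to0$. So if all initial speeds are positive, $v^0$ stays in the region
  where the coefficients of~\eqref{eq:SDE} are smooth, and it is the pathwise
  unique strong solution.
\end{rmk}

\section{Comparison with earlier arguments}
\label{sec:compare}

The closest earlier calculation is the formal expansion of the density in
powers of $\eps$ in~\cite[Section~5]{BCKL19}, presented there as a heuristic.
Lemma~\ref{lm:alg} is the same second order calculation, carried out on
observables. Identity~\eqref{eq:tel} replaces the assumed expansion by an exact
formula. The rotating frame, the stationary suspension flow, the
martingale-coboundary decomposition and the rough path estimates of the rigorous
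proof in~\cite{BCKL19} are then unnecessary.

Limits of this kind also belong to the classical theory of random evolutions
\cite{Kur73,PSV77}, \cite[Chapter~12]{EK86}, which offers another route to
Theorem~\ref{thm:main}. There one adds correctors to a test function, and
finding them takes the same algebra as Lemma~\ref{lm:alg}. One then needs either
convergence theorems for semigroups and Markov processes, or a tightness
argument based on martingales, a passage to the limit in the martingale problem,
and uniqueness for that problem. See~\cite{RXZ17} for an account of the latter
scheme, and~\cite{APS26} for a recent treatment of random motions along vector
fields through martingale problems. In the present proof these steps reduce to
two integrations in Proposition~\ref{prop:tight} and Gr\"onwall's inequality in
Proposition~\ref{prop:mom}. No martingale or stopping time is attached to the
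particle system, uniqueness for~\eqref{eq:SDE} is a consequence of convergence,
and~\eqref{eq:fdd} gives a rate.

The simplification uses the constant collision rate and the uniform outgoing
direction, both of which are assumed in~\cite{BCKL19}. We make no claim about
other collision models.

\appendix

\section{The rotated velocities}
\label{sec:rot}

This appendix is not needed for Theorem~\ref{thm:main}. In~\cite{BCKL19}, each
collision multiplies $p_k$ by a Haar distributed orthogonal matrix. If $\phi_k$
is the product of the matrices applied so far, the rotated velocities are
$u_k=\phi_k^*p_k$. Theorem~3.3 of that paper states that $u(\eps^{-2}t)$
converges weakly to the solution of~\eqref{eq:sphere}, written there in
Stratonovich form. Our argument proves this too.

Let $\psi_k=\phi_k^*\hn$. The pair $(u,\psi)$ is Markov: in rescaled time,
$\dot u=\eps^{-1}(I-uu^*)\psi$, and a collision of particle $k$ redraws $\psi_k$
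uniformly on $S^{d-1}$. So now $\Pi_k$ averages over $\psi_k$, and
\[
  \cB=\sum_a\psi^aX_a,\qquad X_a=\partial_a-u^a\,u\cdot\nabla,
\]
where $a$ runs over the $Nd$ coordinates and the derivatives are taken in $u$.
Each $\psi^a$ is an eigenfunction of $\cA$ with eigenvalue $-\lambda$. Each
$\psi^a\psi^b-\delta_{ab}/d$ is an eigenfunction with eigenvalue $-\lambda$ if
$a$ and $b$ belong to the same particle, and $-2\lambda$ otherwise. For a
polynomial $f$ in $u$ we have $\cB^2f=\sum_{a,b}\psi^a\psi^bX_aX_bf$. Hence
Lemma~\ref{lm:alg} holds with
\[
  \cL=\frac\delta2\Bigl[\sum_{a,b}(\delta_{ab}-u^au^b)\,\partial_a\partial_b
  -(Nd-1)\,u\cdot\nabla\Bigr],
\]
which agrees with $\frac\delta2\sum_aX_a^2$ on $S$. This operator is the
generator of~\eqref{eq:sphere}, and it does not raise degrees. Thus
Propositions~\ref{prop:tight} and~\ref{prop:mom} and
formulas~\eqref{eq:limmom} and~\eqref{eq:fdd} hold, with the same proofs, for the
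coordinates $u^a$ in place of the $x_k$. Kolmogorov's criterion gives the
convergence.

\end{document}
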